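\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}

\begin{document}

\title{Sun's series for $\frac{520}{\pi}$ at the primes, and a criterion for all series of its form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the supercongruences that accompany Sun's series for $520/\pi$, for every prime $p>5$. They are a case of a theorem on the two-parameter double series behind Sun's formula: a linear weight satisfies such congruences if and only if it comes from an isogeny between two explicit elliptic curves, and every such weight sums to a multiple of $1/\pi$. This applies to the seventeen series of Rogers and Straub. It also yields a rational series of the same form without complex multiplication.
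\end{abstract}

\section{Introduction}

Rogers and Straub \cite{rs} won a prize of \$520 from Zhi-Wei Sun by showing that
\begin{equation}\label{eq:520}
\sum_{n=0}^\infty(1054n+233)A_n=\frac{520}{\pi},\qquad
A_n=\frac{\binom{2n}{n}}{480^n}\sum_{k=0}^n\binom nk^2\binom{2k}{n}(-1)^k8^{2k-n}.
\end{equation}
In \cite[Conjecture 7.11]{sun-x2} this identity is one part of a larger conjecture, which also concerns congruences for the partial sums. Here we supply the congruences. For every prime $p>5$,
\begin{align}
\sum_{n=0}^{p-1}(1054n+233)A_n&\equiv p\left(221\leg{-1}+12\leg{15}\right)\pmod{p^2},\label{eq:cong1}\\
\leg{15}\sum_{n=0}^{p-1}A_n&\equiv
\begin{cases}
4x^2-2p&\text{if } p=x^2+5y^2,\\
2x^2-2p&\text{if } 2p=x^2+5y^2,\\
0&\text{if } \leg{-5}=-1
\end{cases}\pmod{p^2}.\label{eq:cong2}
\end{align}

Formulas \eqref{eq:520} and \eqref{eq:cong1} are two sides of a result on all series of this shape. For a \emph{weight} $L=a+bn+ck$, put
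\[
S_N(L)=\sum_{n=0}^{N-1}\sum_{k=0}^n(a+bn+ck)\binom{2n}{n}\binom nk^2\binom{2k}{n}u^{2k-n}w^{n-k}.
\]
Sun's series has $u=-1/60$ and $w=-1/480^2$. We write
\[
B=u+4w,\qquad \Delta=(1-16u)^2-256w .
\]
Suppose that $uwB\Delta\ne0$ and that $u,w,a,b,c$ lie in a Galois number field $K$. For an unramified prime $\mathfrak p\mid p$ with Frobenius $\sigma_{\mathfrak p}$, consider the congruence
\begin{equation}\label{eq:main}
S_{pN}(L)\equiv p\,\sigma_{\mathfrak p}\bigl(S_N(L)\bigr)\pmod{(pN)^2}
\end{equation}
in the ring of integers of $K_{\mathfrak p}$. We call $L$ \emph{admissible} if \eqref{eq:main} holds for $N=1,2,3$ and all but finitely many $\mathfrak p$. This does not depend on $K$. Our main result, Theorem \ref{thm:main}, attaches two elliptic curves $E_s,E_t$ to $(u,w)$ and states the following.
\begin{itemize}
\item The admissible weights form a $\QQ$-vector space $\Lambda\cong\Hom(E_s,E_t)\otimes\QQ$.
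\item They satisfy \eqref{eq:main} for all $N$, outside an explicit finite set of primes.
\item They satisfy $S_\infty(L)\in\frac{1}{\pi i}\QQ$ whenever $16|u\pm\sqrt w|<1$ for both signs.
\end{itemize}
For rational data, $L/\sqrt d$ is admissible when $S_{pN}(L)\equiv\leg{d}pS_N(L)$. The weight in \eqref{eq:520} is a sum of two such weights, with $d=-1$ and $d=15$. The same happens for all seventeen series in \cite{rs}. These all involve complex multiplication, whereas the theorem does not require it. For example, we obtain
\begin{equation}\label{eq:nonCM}
\sum_{n=0}^\infty\frac{9n+2}{(-112)^n}\binom{2n}{n}\sum_{k=0}^n\binom nk^2\binom{2k}{n}\left(-\frac{16}{5}\right)^k=\frac{2\sqrt{35}}{\pi},
\end{equation}
whose elliptic curves have no complex multiplication.

The argument has three steps. Section \ref{sec:prod} recasts the product formula of Wan and Zudilin \cite{wz}, in the version of \cite{rs}, and determines its symmetries. Section \ref{sec:frob} is the heart of the paper: it shows that Frobenius carries the truncation at $N$ to the truncation at $pN$. Section \ref{sec:isog} evaluates this on the classes of isogenies, and gets the converse from a theorem of Bost \cite{bost}. The remaining series of \cite{rs}, and \eqref{eq:nonCM}, are treated in Section \ref{sec:other}.

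A second proof of \eqref{eq:520} is in \cite{cwz}. Wang and Yang \cite{wy} give general series for $1/\pi$ at pairs of CM points, and the idea of using Legendre's relation to get series with a free parameter is due to Wan \cite{wan}. Congruences like \eqref{eq:cong1} go back to Van Hamme \cite{vh} and Zudilin \cite{zud}. They were derived from complex multiplication for hypergeometric series in \cite{cdlns}, and at split primes for one-variable modular series by Beukers \cite{beukers}. From \cite{beukers} we take the idea of recognizing a truncation as a polynomial of bounded degree. The closest relatives of Theorem \ref{thm:frob} are the power series congruences modulo $p^{2s}$ conjectured in \cite{bv}, and those proved in \cite{quad} for total-degree truncations of factorial-ratio series. They use one special Frobenius lift. We need arbitrary lifts, supersingular points and a different truncation.

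Sun \cite[Conjectures 1.1 and 1.2]{sun-new} predicts for general series that formulas like \eqref{eq:520} and \eqref{eq:cong1} are equivalent, and that the congruences extend modulo $(pN)^2$. For our family we fall short of the equivalence in two respects, apart from finitely many primes. To pass from congruences to series we use $N=1,2,3$ for each admissible summand, where Sun uses $N=1$ for their sum. To pass from an arbitrary series to congruences, we need either complex multiplication by a common field (Proposition \ref{prop:cm}) or Grothendieck's period conjecture (Remark \ref{rk:gpc}).

\section{Step I: The product formula and its symmetries}\label{sec:prod}

We abbreviate $S_N=S_N(1)$ and $A=S_\infty(1)$. With $u=-xy$ and $w=-x^2$, the latter is the function $A(x,y)$ of \cite{rs}. Let $\partial_L$ be the derivation with $\partial_Lu=(b+c)u$ and $\partial_Lw=(2b+c)w$. Then
\[
S_N(L)=aS_N+\partial_LS_N .
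\]
We introduce coordinates $s,t$ by
\begin{equation}\label{eq:st}
u=\frac{(s-t)^2}{16z^2},\qquad w=\frac{st(1-s^2)(1-t^2)}{16z^4},\qquad z=1+st,
\end{equation}
and we put $f(s)={}_2F_1(\frac12,\frac12;1;s^2)$.

\begin{proposition}\label{prop:prod}
The series $S_\infty(L)$ converges locally uniformly on the connected open set $\cD=\{(u,w):16|u\pm\sqrt w|<1\}$. Near $s=t=0$,
\begin{equation}\label{eq:prod}
A=z\,f(s)f(t).
\end{equation}
\end{proposition}

\begin{proof}
By the binomial theorem, the $n$th term of $A$ is
\[
\binom{2n}{n}\frac{4^n}{\pi^2}\int_0^\pi\!\!\int_0^\pi\bigl(u\cos^2\alpha+\sqrt w\cos\alpha\cos\beta\bigr)^n\,\md\alpha\,\md\beta .
\]
Its modulus is at most $(16\max|u\pm\sqrt w|)^n$. So $A$ converges locally uniformly on $\cD$ and may be differentiated termwise. The set $\cD$ is connected because it is the image of a bidisc.

By \cite[Theorem 2.3]{rs}, which rests on \cite{wz},
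\begin{equation}\label{eq:rs}
A=\tfrac12(1+XY)\,{}_2F_1(\tfrac12,\tfrac12;1;1-X^2)\,{}_2F_1(\tfrac12,\tfrac12;1;1-Y^2)
\end{equation}
when $(X,Y)$ is a solution of \eqref{eq:st} near $(1,1)$. Take $X=\frac{1-s}{1+s}$ and $Y=\frac{1-t}{1+t}$. Landen's transformation turns the two hypergeometric factors into $(1+s)f(s)$ and $(1+t)f(t)$, which gives \eqref{eq:prod}.
\end{proof}

Let $\cX$ be the part of the $(s,t)$-plane over $\ZZ[\frac12]$ where $st(1-s^2)(1-t^2)z$ is invertible. Let $G$ be the group generated by the substitutions
\begin{equation}\label{eq:gens}
(s,t)\longmapsto(t,s),\quad(-s,-t),\quad\left(\frac{1-s}{1+s},\frac{1-t}{1+t}\right),
\end{equation}
which appear in \cite[Remark 2.4]{rs}.

\begin{proposition}\label{prop:G}
Over any $\ZZ[\frac12]$-algebra, the $G$-invariant functions on $\cX$ are the polynomials in $u$, $w$ and $1/w$. Where $uwB\Delta$ is invertible, $(s,t)\mapsto(u,w)$ is an \'etale Galois covering with group $G$.
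\end{proposition}

\begin{proof}
Put $(\xi_0,\xi_1,\xi_2)=(s-t,\,s+t,\,1-st)/z$. Then $\xi_1^2+\xi_2^2-\xi_0^2=1$ and
\begin{equation}\label{eq:xi}
16u=\xi_0^2,\quad 16B=\xi_1^2\xi_2^2,\quad 64w=(1-\xi_1^2)(1-\xi_2^2),\quad\Delta=(\xi_1^2-\xi_2^2)^2 .
\end{equation}
Since $s,t=(\xi_1\pm\xi_0)/(1+\xi_2)$, this identifies $\cX$ with the part of the quadric where $w$ is invertible. The substitutions \eqref{eq:gens} send $(\xi_0,\xi_1,\xi_2)$ to $(-\xi_0,\xi_1,\xi_2)$, $(-\xi_0,-\xi_1,\xi_2)$ and $(-\xi_0,\xi_2,\xi_1)$. So $G$ has order $16$ and is generated by the sign changes and the exchange of $\xi_1,\xi_2$. Its invariants on the quadric are the symmetric polynomials in $\xi_1^2,\xi_2^2$, that is, the polynomials in $u,w$. If $uB\Delta$ is invertible, then \eqref{eq:xi} produces $\xi_0$, $\xi_1^2-\xi_2^2$, $\xi_1$, $\xi_2$ by four successive square roots of units.
\end{proof}

\section{Notation and standard facts}\label{sec:notation}

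Let $E_s$ be the elliptic curve $Y^2=X(X+1)(X+s^2)$. We write $H^1(E_s)$ for its de Rham cohomology and $\nabla$ for the Gauss--Manin connection, and we put
\[
\delta_s=s(1-s^2)\frac{\partial}{\partial s},\qquad\omega_s=\frac{\md X}{Y},\qquad\eta_s=\nabla(\delta_s)\omega_s .
\]
For small $s$, the period of $\omega_s$ along a loop around $0$ and $-s^2$ is $2\pi if(s)$. For cycles $\gamma,\gamma'$ with intersection number $\gamma\cdot\gamma'$, Legendre's relation reads
\begin{equation}\label{eq:legendre}
\int_\gamma\omega_s\int_{\gamma'}\eta_s-\int_\gamma\eta_s\int_{\gamma'}\omega_s=\pm8\pi i\,(\gamma\cdot\gamma').
\end{equation}
Thus $\omega_s,\eta_s$ have cup product $\pm4$ and form a basis. On $\cX$ we set
\[
H=H^1(E_s)\otimes H^1(E_t),\qquad\Omega=z\,\omega_s\otimes\omega_t .
\]
Let $H'$ be the span of $\omega_s\otimes\omega_t$, $\eta_s\otimes\omega_t$ and $\omega_s\otimes\eta_t$. This is also the span of $\Omega$ and its first derivatives. Where $uB\Delta$ is invertible, Proposition \ref{prop:G} shows that
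\[
L\longmapsto h_L=a\Omega+\nabla(\partial_L)\Omega
\]
is an isomorphism from the module of weights onto $H'$.

\begin{proposition}\label{prop:iota}
For $g\in G$ there is a horizontal isomorphism $\iota_g:g^*H\to H$ over $\ZZ[\frac12,i]$ which sends $g^*\Omega$ to $\Omega$. It has the form $\pm d^{-1}\psi_1^*\otimes\psi_2^*$, possibly followed by the exchange of the factors. Here $\psi_1,\psi_2$ are isogenies of the same degree $d$, a power of $2$.
\end{proposition}

\begin{proof}
It suffices to treat the generators, and the first two are clear. Put $s'=\frac{1-s}{1+s}$. The standard $2$-isogeny from $E_s$ to $Y^2=X(X-(1+s)^2)(X-(1-s)^2)$ preserves $\md X/Y$. The substitution $X=-(1+s)^2X'$, $Y=i(1+s)^3Y'$ turns the latter curve into $E_{s'}$. This gives $\psi:E_s\to E_{s'}$ with $\psi^*\omega_{s'}=-i(1+s)\omega_s$. Since $(1+s)(1+t)(1+s't')=2z$, we may take $\iota_g=-\frac12\psi^*\otimes\psi^*$.
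\end{proof}

Now let $p$ be an odd prime and $\cO$ the ring of Witt vectors of $\overline{\mathbb F}_p$. Every unit of $\cO$ is a square. Let $R$ be the $p$-adic completion of the coordinate ring of $\cX$ over $\cO$, and let $R_0$ be the same ring without $z$ inverted. A \emph{Frobenius lift} is an endomorphism $\sigma$ of $R$ or $R_0$ which extends the Frobenius of $\cO$ and satisfies $\sigma(r)\equiv r^p\pmod p$.

For each of our two curves, crystalline cohomology provides horizontal linear maps $F:\sigma^*H^1\to H^1$ and $V=V_\sigma:H^1\to\sigma^*H^1$ with $FV=VF=p$. They commute with isogenies, and with base changes that respect the lifts. We also write $V$ for $V\otimes V$ on $H$. We use three classical properties; see \cite{bo}, \cite{katz-dwork} and \cite[Appendices 1 and 2]{katz}.

\begin{enumerate}
\item[(V1)] In the bases $\omega,\eta$ and $\sigma^*\omega,\sigma^*\eta$, the map $V$ has determinant $p$. Modulo $p$ its image is spanned by $\sigma^*\omega$. Hence
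\[
VH\subset R\,\sigma^*\Omega+p\,\sigma^*H'+p^2\sigma^*H .
\]
\item[(V2)] If $\sigma'$ is another lift, then $V_\sigma=T\circ V_{\sigma'}$, where
\[
T(\sigma'^*h)=\sum_{i,j\ge0}\frac{(\sigma's-\sigma s)^i(\sigma't-\sigma t)^j}{i!\,j!}\,\sigma^*\bigl(\nabla(\partial_s)^i\nabla(\partial_t)^jh\bigr).
\]
\item[(V3)] If $\sigma(s)=s^p$, the matrix of $V$ on $H^1(E_s)$ has entries in $\cO[[s]]$. The linear form $\lambda$ with $\lambda(\omega_s)=f$ and $\lambda(\eta_s)=\delta_sf$ satisfies $\lambda=\sigma^*\lambda\circ V$.
\end{enumerate}

Let us recall where (V3) comes from. Over $\cO((s))$, the curve $E_s$ is a Tate curve with $q^{1/4}=s/4+\cdots$ and $\omega_s=f\omega_{\rm can}$. The classes $\omega_{\rm can}$ and $\eta_{\rm can}=\nabla(q\frac{\md}{\md q})\omega_{\rm can}$ span the same $\cO[[s]]$-module as $\omega_s,\eta_s$, and $\lambda$ takes the values $1,0$ on them. For the lift $q\mapsto q^p$ we have $V\omega_{\rm can}=\sigma^*\omega_{\rm can}$ and $V\eta_{\rm can}=p\,\sigma^*\eta_{\rm can}$. Passing to $\sigma(s)=s^p$ only subtracts $\log(\sigma(q)/q^p)\,\sigma^*\eta_{\rm can}$ from $V\omega_{\rm can}$, and this logarithm lies in $p\cO[[s]]$.

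\section{Step II: Truncation and Frobenius}\label{sec:frob}

For $N\ge1$ put $Z=S_N/z$. We define a linear form $\ell_N$ on $H$ by
\[
\omega_s\otimes\omega_t\mapsto Z,\quad\eta_s\otimes\omega_t\mapsto\delta_sZ,\quad\omega_s\otimes\eta_t\mapsto\delta_tZ,\quad\eta_s\otimes\eta_t\mapsto\delta_s\delta_tZ .
\]
For every derivation $\partial$ and every weight $L$ we then have
\begin{equation}\label{eq:ell}
\ell_N(\Omega)=S_N,\qquad\ell_N(\nabla(\partial)\Omega)=\partial S_N,\qquad\ell_N(h_L)=S_N(L).
\end{equation}

The \emph{defect} of a linear form $\ell$ is $\partial(\ell(h))-\ell(\nabla(\partial)h)$. It is $R$-linear in $h$ and in $\partial$. We say that $\ell$ is \emph{horizontal modulo $M$} if its defect is always divisible by $M$. Our basis of $H$ arises from $\Omega/z$ by differentiation. So if $\ell$ is horizontal modulo $M$ and $\ell(\Omega)\equiv S_N$, then $\ell\equiv\ell_N\pmod M$.

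\begin{theorem}\label{thm:frob}
For every odd prime $p$, every $N\ge1$ and every Frobenius lift $\sigma$ of $R$,
\[
\ell_{pN}\equiv\sigma^*\ell_N\circ V\pmod{(pN)^2}.
\]
\end{theorem}

\begin{proof}
Put $M=(pN)^2$, $\ell=\sigma^*\ell_N\circ V$ and $S=\ell(\Omega)\bmod M$. We assume that $\ell_N$ is horizontal modulo $N^2$, which is vacuous if $p\nmid N$. We shall show that $\ell$ is horizontal modulo $M$ and that $S\equiv S_{pN}$. This gives the congruence. It also shows that $\ell_{pN}$ is horizontal modulo $(pN)^2$, so the theorem follows by induction on the power of $p$ in $N$.

\smallskip
\emph{(i) The form $\ell$ is horizontal modulo $M$.}
The derivatives of $\sigma s$ and $\sigma t$ are divisible by $p$. By the chain rule, the defect of $\sigma^*\ell_N$ is therefore divisible by $pN^2$. By \eqref{eq:ell} it vanishes on $\sigma^*\Omega$. By (V1) it is then divisible by $M$ on the image of $V$, and $V$ is horizontal.

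\smallskip
\emph{(ii) Modulo $M$, the form $\ell$ does not depend on $\sigma$.}
By Taylor's formula, $\sigma'^*\ell_N-\sigma^*\ell_N\circ T$ takes on $\sigma'^*h$ the value
\[
\sum_{i+j\ge1}\frac{(\sigma's-\sigma s)^i(\sigma't-\sigma t)^j}{i!\,j!}\,
\sigma\Bigl(\partial_s^i\partial_t^j\ell_N(h)-\ell_N\bigl(\nabla(\partial_s)^i\nabla(\partial_t)^jh\bigr)\Bigr).
\]
The second factors are divisible by $N^2$. The first are divisible by $p$, and by $p^2$ if $i+j\ge2$, because $p$ is odd. For $h=\Omega$ the terms with $i+j=1$ vanish. So the difference is divisible by $M$ on $R\,\sigma'^*\Omega+p\,\sigma'^*H$, and the claim follows from (V1) and (V2).

\smallskip
\emph{(iii) The function $S$ is $G$-invariant.}
Transport by $g$ and $\iota_g$ fixes $\Omega$, replaces $V_\sigma$ by $V_{g\sigma g^{-1}}$, and replaces $\ell_N$ by some form $\ell_N'$. As $S_N$ is invariant, \eqref{eq:ell} gives $\ell_N'=\ell_N$ on $H'$. Horizontality gives $\ell_N'\equiv\ell_N\pmod{N^2}$ on all of $H$. By (V1) and (ii), the transported data produce the same $S$. Thus $S\in(\cO/M)[u,w,1/w]$ by Proposition \ref{prop:G}.

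\smallskip
We call $i+2j$ the \emph{degree} of $u^iw^j$, so that $S_N$ is the part of $A$ of degree less than $N$. By (ii) we may use a different lift in each of the last two steps.

\smallskip
\emph{(iv) The function $S$ is a polynomial which agrees with $A$ in degrees less than $pN$.}
Take $\sigma(s)=s^p$ and $\sigma(t)=t^p$. Define $\ell_\infty$ like $\ell_N$, with $A$ in place of $S_N$. By \eqref{eq:prod} and (V3),
\[
A-S\equiv\sigma^*(\ell_\infty-\ell_N)(V\Omega)\pmod M,
\]
and $V\Omega$ has coordinates in $\cO[[s,t]]$. In particular $S$ is a power series in $s,t$. Suppose that $w^rS$ is a polynomial in $u,w$, with $r\ge1$. Setting $t=0$ shows that it vanishes at $(s^2/16,0)$, so it is divisible by $w$. Hence $S$ is itself a polynomial.

Give $s$ order $1$ and $t$ order $3$. Then $u^iw^j$ has a single term of lowest order, namely $16^{-i-j}s^{2i+j}t^j$, and that order is twice the degree. The operators $\delta_s,\delta_t$ do not lower the order, so $\ell_\infty-\ell_N$ has order at least $2N$ on our basis. Since $\sigma$ multiplies orders by $p$, the series $A-S$ has order at least $2pN$ modulo $M$. The monomials $s^{2i+j}t^j$ are distinct, so $A-S$ has no terms of degree less than $pN$.

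\smallskip
\emph{(v) The degree of $S$ is less than $pN$.}
Take $\sigma(s)=s^p$ and $\sigma(t)=(z^p-1)/s^p$, so that $\sigma(z)=z^p$. This lift is defined on $R_0$, so the matrix of $V$ has entries in $R_0$. A monomial of degree $n$ lies in $z^{-2n}R_0$. The terms of $S_N$ of top degree carry the factor $\binom{2N-2}{N-1}$, which is $N$ times a Catalan number. Therefore
\[
Z\in Nz^{1-2N}R_0+z^{3-2N}R_0 .
\]
It follows that $Z,\delta_sZ,\delta_tZ\in z^{-2N}R_0$. Differentiating $z^{1-2N}$ twice produces the factor $2N(2N-1)$, so
\[
\delta_s\delta_tZ\in N^2z^{-2N-1}R_0+z^{-2N}R_0 .
\]
By (V1), $S/z=\ell(\omega_s\otimes\omega_t)$ is an $R_0$-linear combination of $\sigma(Z)$, $\sigma(\delta_sZ)$, $\sigma(\delta_tZ)$ and $p^2\sigma(\delta_s\delta_tZ)$. Hence $z^{2pN-1}S$ lies in $R_0/M$.

Suppose that $S$ has degree $n\ge pN$, with top part $\sum_j\kappa_ju^{n-2j}w^j$. Then $z^{2n}S$ vanishes at $z=0$, that is, at $t=-1/s$. By \eqref{eq:st} this says
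\[
\sum_j\kappa_j16^{j-n}(s+1/s)^{2n-4j}(s-1/s)^{2j}\equiv0\pmod M .
\]
The summands have distinct degrees $2n-2j$ in $s$. So all $\kappa_j$ vanish, a contradiction.

\smallskip
Steps (iv) and (v) give $S\equiv S_{pN}$.
\end{proof}

Let $P=(s_0,t_0)\in\cX(\cO)$. The lift $s\mapsto\sigma(s_0)+(s-s_0)^p$, $t\mapsto\sigma(t_0)+(t-t_0)^p$ commutes with evaluation at $P$. So $V$ specializes to the crystalline map from the fibre $H_P$ to $\sigma^*H_P=H_{\sigma P}$, and
\begin{equation}\label{eq:point}
\ell_{pN}(h)\equiv\ell_N(Vh)\pmod{(pN)^2}\qquad\text{for }h\in H_P .
\end{equation}
We write $h^\sigma\in H_{\sigma P}$ for the conjugate of $h$. It satisfies $\ell_N(h^\sigma)=\sigma(\ell_N(h))$.

\section{Step III: Isogenies}\label{sec:isog}

Homomorphisms of elliptic curves are taken over an algebraic closure. For $\phi\in\Hom(E_s,E_t)\otimes\QQ$ we put
\[
h_\phi=\phi^*\omega_t\otimes\eta_t-\phi^*\eta_t\otimes\omega_t .
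\]
This class lies in $H'$, because $\phi^*\omega_t$ is a multiple of $\omega_s$. If $uwB\Delta\ne0$, there is thus a unique weight $L_\phi$ with $h_{L_\phi}=h_\phi$. The map $\phi\mapsto L_\phi$ is $\QQ$-linear and injective.

\begin{proposition}\label{prop:arch}
Let $(s,t)\in\cX(\CC)$ with $uB\Delta\ne0$.
\begin{enumerate}
\item[(a)] We have $\deg\phi=Q(L_\phi)$, where
\[
Q(a+bn+ck)=\frac{1}{4\Delta}\left(\frac{u(1+16u)}{B}\,b^2-(2b+c)^2-16uc^2\right).
\]
\item[(b)] If $(u,w)\in\cD$, there are nonzero cycles $\gamma_1,\gamma_2$ and $\rho\in\QQ^\times$ such that $S_\infty(L)=\rho\pi^{-2}\int_{\gamma_1\times\gamma_2}h_L$ for all $L$. In particular
\[
S_\infty(L_\phi)=\pm\frac{8\rho}{\pi i}\,(\phi_*\gamma_1\cdot\gamma_2)\in\frac{1}{\pi i}\QQ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $\phi^*\omega_t=\mu\omega_s$ and $\phi^*\eta_t=\mu'\eta_s+\mu''\omega_s$, so that $\mu\mu'=\deg\phi$. Let a dot denote $\partial_{L_\phi}$. Comparing coefficients gives
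\[
\mu=\frac{z\dot t}{t(1-t^2)},\qquad\mu'=-\frac{z\dot s}{s(1-s^2)} .
\]
Hence $-64w\deg\phi=4\dot s\dot t/z^2=\dot\xi_1^2+\dot\xi_2^2-\dot\xi_0^2$. By differentiating \eqref{eq:xi}, we find that this equals
\[
\frac{64}{\Delta}\left((1+16u)\Bigl(\dot u^2+\frac{\dot B^2}{16B}\Bigr)-4\dot u\dot B\right)-\frac{4\dot u^2}{u}.
\]
Now substitute $\dot u=(b+c)u$ and $\dot B=(2b+c)B-bu$.

(b) For small $s,t$, formula \eqref{eq:prod} says that $A=(2\pi i)^{-2}\int_{\gamma_1\times\gamma_2}\Omega$. The part of $\cD$ where $uwB\Delta\ne0$ is connected. By lifting a path, we continue this identity to a neighborhood of some point above $(u,w)$. Proposition \ref{prop:iota} carries it to the other points above $(u,w)$, at the cost of a rational factor. We then apply $a+\partial_L$. The last formula follows from \eqref{eq:legendre}.
\end{proof}

\begin{proposition}\label{prop:padic}
Let $P\in\cX(\cO)$ and $\phi\in\Hom(E_s,E_t)\otimes\QQ$. Then $Vh_\phi=p\,h_\phi^\sigma$. If $h_\phi$ is integral, as it is for every isogeny, then
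\[
\ell_{pN}(h_\phi)\equiv p\,\sigma(\ell_N(h_\phi))\pmod{(pN)^2}\qquad\text{for all }N\ge1.
\]
\end{proposition}

\begin{proof}
Both curves have good reduction, so inertia acts trivially on their prime-to-$p$ torsion. All isogenies are therefore defined over $\cO[1/p]$, and they extend over $\cO$. We have $h_\phi=(\phi^*\otimes1)(\omega_t\otimes\eta_t-\eta_t\otimes\omega_t)$. Since $V$ commutes with isogenies and has determinant $p$, we get $Vh_\phi=p\,h_\phi^\sigma$. Now use \eqref{eq:point}.
\end{proof}

For the converse we quote the following consequence of \cite[Theorem 2.3]{bost}, explained in \cite[\S7.4]{andre} and \cite{abb}. \emph{Let $E,E'$ be elliptic curves over a number field $K$. If a $K$-linear map $H^1(E')\to H^1(E)$ commutes with Frobenius modulo all but finitely many primes, then it is induced by an element of $\Hom(E,E')\otimes\QQ$.} Indeed, its graph is a subspace of the Lie algebra of the product of the universal vector extensions. It is closed under $p$th powers modulo almost all primes, and Bost's theorem says that such a subspace is algebraic.

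\begin{theorem}\label{thm:main}
Let $u,w$ be algebraic numbers with $uwB\Delta\ne0$, and let $(s,t)$ solve \eqref{eq:st}.
\begin{enumerate}
\item[(a)] The map $\phi\mapsto L_\phi$ is a bijection from $\Hom(E_s,E_t)\otimes\QQ$ onto the set $\Lambda$ of admissible weights.
\item[(b)] If $L\in\Lambda$, then \eqref{eq:main} holds for all $N\ge1$ at every odd unramified prime at which $a,b,c$ are integral and $u,w,B,\Delta$ are units.
\item[(c)] If $L\in\Lambda$ and $(u,w)\in\cD$, then $S_\infty(L)\in\frac1{\pi i}\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak p$ be a prime as in (b), and use it to embed $K$ in $\cO[1/p]$. By Proposition \ref{prop:G}, the point $(s,t)$ lies in $\cX(\cO)$ and $h_L$ is integral. So Proposition \ref{prop:padic} and \eqref{eq:ell} prove (b) for $L=L_\phi$, and Proposition \ref{prop:arch} proves (c) for such $L$. It remains to show that every admissible $L$ has this form.

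Enlarge $K$ so that it contains $s$ and $t$, and put $h=h_L$. At almost all primes, \eqref{eq:main} and \eqref{eq:point} give
\[
\ell_N(Vh-p\,h^\sigma)\equiv0\pmod{p^2}\qquad(N=1,2,3).
\]
By (V1), the class $Vh-p\,h^\sigma$ lies in $H'$ modulo $p^2$. On a general weight, the forms $\ell_1$, $\ell_2-\ell_1$ and $\ell_3-\ell_2$ take the values
\[
a,\qquad4u(a+b+c),\qquad36u^2(a+2b+2c)+24w(a+2b+c).
\]
Their determinant is $-96uw$. Hence $Vh\equiv p\,h^\sigma\pmod{p^2}$ at almost all primes.

Write $h=(\varphi\otimes1)(\omega_t\otimes\eta_t-\eta_t\otimes\omega_t)$ with a $K$-linear map $\varphi:H^1(E_t)\to H^1(E_s)$. In the same way $Vh$ corresponds to $V\varphi F$, so $V\varphi F\equiv p\,\varphi^\sigma\pmod{p^2}$. Composing with $F$ and dividing by $p$ gives $\varphi F\equiv F\varphi^\sigma\pmod p$. By the result quoted above, $\varphi=\phi^*$ for some $\phi$, and $L=L_\phi$.
\end{proof}

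At CM points, the theorem accounts for every series for $1/\pi$.

\begin{proposition}\label{prop:cm}
In Theorem \ref{thm:main}, suppose that $(u,w)\in\cD$ and that $E_s,E_t$ have complex multiplication by the same field. For an algebraic weight $L$, the number $\pi S_\infty(L)$ is algebraic if and only if $L$ lies in the $\Qbar$-span of $\Lambda$.
\end{proposition}

\begin{proof}
Here $\Lambda$ has dimension $2$. The form $Q$ is nondegenerate on $\Lambda$ and does not involve $a$. So a basis of $\Lambda$ and the weight $1$ form a basis of all weights. By Theorem \ref{thm:main}(c), it suffices to show that $\pi A$ is transcendental. By Proposition \ref{prop:arch}(b), $\pi A$ is a nonzero algebraic multiple of $\varpi^2/\pi$, where $\varpi$ is a nonzero period of $\omega_s$. For a CM curve over $\Qbar$, the numbers $\varpi$ and $\pi$ are algebraically independent by Chudnovsky's theorem \cite[Chapter 7]{chud}.
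\end{proof}

We return to Sun's series. Its weight is $13L_1+6L_2$, where
\[
L_1=17+124n-60k,\qquad L_2=2-93n+130k .
\]

\begin{theorem}\label{thm:520}
Let $u=-1/60$ and $w=-1/480^2$. For all primes $p>5$ and all $N\ge1$,
\[
S_{pN}(L_1)\equiv\leg{-1}pS_N(L_1),\quad S_{pN}(L_2)\equiv\leg{15}pS_N(L_2)\pmod{(pN)^2\ZZ_p}.
\]
Moreover, \eqref{eq:cong1} and \eqref{eq:cong2} hold.
\end{theorem}

\begin{proof}
Let $\tau=\frac12+\frac3{10}\sqrt{-5}$. By \cite[Propositions 4.1 and 4.5]{rs}, we may take for $s,t$ the complementary elliptic moduli at $\tau$ and $5\tau$, and \eqref{eq:rs} holds near $(X,Y)=(s,t)$ with principal branches. So $E_s\cong\CC/(\ZZ+\tau\ZZ)$ and $E_t\cong\CC/(\ZZ+5\tau\ZZ)$, and both have endomorphism ring $\ZZ[3\sqrt{-5}]$.

Multiplication by $5$ defines an isogeny $\phi:E_s\to E_t$ of degree $5$. The isogeny $\phi'=\phi\circ3\sqrt{-5}$ has degree $225$ and is orthogonal to $\phi$ for the degree form. The points $\tau$ and $5\tau-2$ lie in the standard fundamental domain of $\Gamma(2)$, so the factors in \eqref{eq:rs} are $\theta_3(\tau)^2$ and $\theta_3(5\tau)^2$. In Proposition \ref{prop:arch}(b), the cycles $\gamma_1,\gamma_2$ are thus given by the element $1$ of the two lattices. It follows that $S_\infty(L_\phi)=0$ and $S_\infty(L_{\phi'})\ne0$.

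We use two known evaluations to identify these weights. One is \eqref{eq:520}. The other is $S_\infty(59+340k)=120/\pi$, proved in \cite{wz}; see \cite[Remark 6.3]{rs}. As $59+340k=3L_1+4L_2$, they give $S_\infty(L_1)=40/\pi$ and $S_\infty(L_2)=0$. By Proposition \ref{prop:cm}, both $L_1$ and $L_2$ lie in the span of $L_\phi,L_{\phi'}$, and $L_2$ is a multiple of $L_\phi$. At our point
\[
Q=\frac{45}{289}\left(\frac{704}{961}b^2-(2b+c)^2+\frac4{15}c^2\right),
\]
whence $Q(\lambda_1L_1+\lambda_2L_2)=-3600\lambda_1^2+1200\lambda_2^2$. Proposition \ref{prop:arch}(a) now yields
\[
L_1=\pm4i\,L_{\phi'},\qquad L_2=\pm4\sqrt{15}\,L_\phi .
\]

By \eqref{eq:xi}, we have $\xi_0^2=-4/15$, and the two numbers $(\xi_1\pm\xi_2)^2$ are $(4\pm i)^2(2\pm i)/30$. So $P=(s,t)$ lies in $\cX(\cO)$ for every $p>5$. This includes the primes $17$ and $31$, which divide $B\Delta$. Proposition \ref{prop:padic} gives the two stated congruences, and their case $N=1$ gives \eqref{eq:cong1}.

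We turn to \eqref{eq:cong2}. By \eqref{eq:point}, $S_p\equiv\ell_1(V\Omega)\pmod{p^2}$.

Suppose that $\leg{-5}=-1$. On either curve, the endomorphism $3\sqrt{-5}$ multiplies $\omega$ by a unit $\mu$ with $\sigma(\mu)=-\mu$. The conjugate endomorphism therefore multiplies $V\omega$ by $\mu$ and $\omega^\sigma$ by $-\mu$. Modulo $p$, however, $V\omega$ is a multiple of $\omega^\sigma$. So $p\mid V\omega$, and $p^2\mid V\Omega$ as required.

Suppose that $\leg{-5}=1$, and put $\chi=\leg{15}$. Both curves are then canonical lifts of ordinary curves. On each of them $V$ is induced by an isogeny of degree $p$, and $V\Omega=\gamma\,\Omega^\sigma$ for a unit $\gamma$. Thus $S_p\equiv\gamma$. Since $u,w$ are rational, $\sigma P=gP$ for some $g\in G$. The endomorphism $\Phi=\iota_g\circ V$ of $H_P$ multiplies $\Omega$ by $\gamma$. It multiplies $h_{L_2}$ by $\chi p$, because $L_2$ is rational and $Vh_{L_2}=\chi p\,h_{L_2}^\sigma$.

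Identify $H^1(E_t)$ with $H^1(E_s)$ through $\phi^*$, so that $h_{L_2}$ is an alternating tensor. By Proposition \ref{prop:iota}, $\Phi$ is $\kappa\,\alpha^*\otimes\beta^*$, possibly followed by the exchange of the factors. Here $\kappa=\pm1/d$, $\alpha\in\operatorname{End}(E_s)$ and $\beta\in\QQ(\sqrt{-5})$. The norm of $\alpha$ is $pd$ without the exchange and $5pd$ with it. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. In a basis of eigenvectors for the complex multiplication, we read off $\epsilon\kappa\bar\alpha\beta=\chi p$ and $\gamma=\kappa\alpha\beta$. Hence $\gamma=\epsilon\chi p\,\alpha/\bar\alpha$.

In the second case we divide $\alpha$ by $\sqrt{-5}$, which removes $\epsilon$. An element of $\ZZ[\sqrt{-5}]$ whose norm is divisible by $4$ is divisible by $2$. We may therefore assume that $\gamma=\chi p\,\alpha/\bar\alpha$ with $\alpha=x+y\sqrt{-5}$ of norm $p$ or $2p$. Since $\gamma$ is a unit and $\gamma\bar\gamma=p^2$, we have $S_p\equiv\gamma+\bar\gamma\pmod{p^2}$. This trace is $\chi(4x^2-2p)$ or $\chi(2x^2-2p)$, respectively.
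\end{proof}

\begin{remark}
For primes with $\leg{-1}=\leg{15}$, Theorem \ref{thm:520} gives the congruence modulo $(pN)^2$ that \cite[Conjecture 1.2]{sun-new} predicts for \eqref{eq:520}. The exponent $2$ cannot be raised. For $p=7$, the left sides of \eqref{eq:cong1} and \eqref{eq:cong2} are $7$ and $298$ modulo $7^3$, while the right sides are $252$ and $4$.
\end{remark}

\begin{remark}\label{rk:gpc}
Grothendieck's period conjecture for $E_s\times E_t$ says that the transcendence degree of the periods equals the dimension of the Mumford--Tate group. It would remove the CM hypothesis from Proposition \ref{prop:cm}. Indeed, let $\gamma=\gamma_1\times\gamma_2$ and suppose that $\int_\gamma h_L\in\Qbar\pi$. The conjecture implies that $h_L$ vanishes on $g\gamma-\gamma$ for all $g$ in the Hodge group. These differences span a rational subrepresentation of the transcendental part of $H_2(E_s\times E_t)$, and it is nonzero because $\int_\gamma\Omega\ne0$. The transcendental part is irreducible, so $h_L$ lies in the span of the classes $h_\phi$. None of our theorems depends on this remark.
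\end{remark}

\section{The other series, and one without complex multiplication}\label{sec:other}

The two Legendre symbols in \eqref{eq:cong1} are a general feature of rational CM points.

\begin{theorem}\label{thm:rational}
Let $(u,w)\in\cD$ be rational with $uwB\Delta\ne0$, and let $E_s,E_t$ have complex multiplication by $\QQ(\sqrt{-d})$. Let $L$ be a rational weight with $S_\infty(L)=C/\pi$ and $C^2\in\QQ^\times$. Put $d_1=-C^2$ and $d_2=C^2d\,uB\Delta$. Then $L=L'+L''$ for rational weights $L'\in\sqrt{d_1}\,\Lambda$ and $L''\in\sqrt{d_2}\,\Lambda$. Consequently, for all but finitely many $p$ and all $N\ge1$,
\[
S_{pN}(L)\equiv p\leg{d_1}S_N(L')+p\leg{d_2}S_N(L'')\pmod{(pN)^2\ZZ_p}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(c), $\Lambda$ has a $Q$-orthogonal basis $J_1,J_2$ with $S_\infty(J_2)=0$. By Proposition \ref{prop:cm}, $L=\kappa_1J_1+\kappa_2J_2$ with algebraic $\kappa_1,\kappa_2$. Summing the series gives $\kappa_1\in iC\,\QQ^\times$. Since $Q(L)$ is rational, so is $\kappa_2^2$. If $\kappa_2\in\kappa_1\QQ$, we take $L''=0$.

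Otherwise $\kappa_1,\kappa_2$ are linearly independent over $\QQ$. An automorphism of $\Qbar$ fixes $L$, sends each $\kappa_j$ to $\pm\kappa_j$, and preserves $\Lambda$ by the definition of admissibility. It therefore fixes $L'=\kappa_1J_1$ and $L''=\kappa_2J_2$, so these weights are rational. Modulo rational squares, $Q(J_1)Q(J_2)$ is the determinant $d$ of the degree form, and $Q(L')Q(L'')$ is the determinant $-uB\Delta$ of $Q$. This gives $\kappa_2\in\sqrt{d_2}\,\QQ$. The congruence follows from Theorem \ref{thm:main}(b).
\end{proof}

By \cite[Proposition 6.1 and Theorem 6.2]{rs}, the hypotheses hold for all seventeen series (3.11)--(3.27) of \cite{sun-list}. For these, the case $N=1$ reads
\begin{equation}\label{eq:table}
S_p(L)\equiv p\left(a_1\leg{d_1}+a_2\leg{d_2}\right)\pmod{p^2},
\end{equation}
where $a_1,a_2$ are the constant terms of $L',L''$. Table \ref{tbl} lists the values. To compute them, combine the series with its companion from \cite[Table 1 and Remark 6.3]{rs} to get a nonzero weight of sum $0$. Then $L''$ is the $Q$-orthogonal projection of $L$ onto that weight.

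\begin{table}[ht]
\centering\small
\begin{tabular}{|c|r|r|r|r|}
\hline
\cite{sun-list}&$d_1$&$a_1$&$d_2$&$a_2$\\
\hline
(3.11)&$-6$&$7/2$&$10$&$-1/2$\\
(3.12)&$-1$&$184/7$&$1$&$-128/7$\\
(3.13)&$-14$&$169/4$&$2$&$-5/4$\\
(3.14)&$-7$&$273/2$&$1$&$-115/2$\\
(3.15)&$-26$&$23051$&$13$&$-130$\\
(3.16)&$-7$&$252/5$&$1$&$-47/5$\\
(3.17)&$-19$&$1533455/81$&$5$&$-2312/81$\\
(3.18)&$-7$&$1300495$&$1$&$55879$\\
(3.19)&$-3$&$2205$&$13$&$-4508$\\
(3.20)&$-10$&$637/3$&$5$&$-574/3$\\
(3.21)&$-51$&$11543$&$34$&$-45872$\\
(3.22)&$-95$&$140828$&$1$&$-300321$\\
(3.23)&$-1$&$253/5$&$3$&$2/5$\\
(3.24)&$-1$&$221$&$15$&$12$\\
(3.25)&$-1$&$32305$&$5$&$544$\\
(3.26)&$-6$&$39$&$6$&$2$\\
(3.27)&$-2$&$3087$&$2$&$-2024$\\
\hline
\end{tabular}
\caption{\label{tbl}The constants in \eqref{eq:table}, with $d_1,d_2$ reduced modulo squares}
\end{table}

Theorem \ref{thm:main} asks only for an isogeny, so it applies along entire modular curves. Here is a simple one.

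\begin{theorem}\label{thm:family}
For $0<m\le\frac12$, let
\[
u=\frac{(1-m)^2}{16(1+2m)},\qquad w=-\frac{m^3}{16(1+2m)^2},
\]
and let $L=m(1-m)+2m(2-m)n+(1-5m)(n-k)$. Then
\[
S_\infty(L)=\frac{(1-m)\sqrt{1+2m}}{\pi}.
\]
If $m$ is algebraic and $B\Delta\neq0$, then $iL/\bigl((1-m)\sqrt{1+2m}\bigr)$ is admissible.
\end{theorem}

\begin{proof}
The point lies in $\cD$, since $256|u\pm\sqrt w|^2=((1-m)^4+16m^3)/(1+2m)^2<1$. Put $s=1/r$. Then $E_s\cong E_r$ with $\omega_s=r\omega_r$, so that
\[
\Omega=(r+t)\,\omega_r\otimes\omega_t,\quad u=\frac{(1-rt)^2}{16(r+t)^2},\quad w=-\frac{rt(1-r^2)(1-t^2)}{16(r+t)^4}.
\]
Our points are those with $r^2+t^2=1$ and $rt=m$.

Along the curve $r^2+t^2=1$, the map $X\mapsto-1-X$ gives an isomorphism $\phi:E_r\to E_t$ with $\phi^*\omega_t=i\omega_r$. Differentiating along the curve gives $\phi^*\eta_t=-i\eta_r$. Therefore $h_\phi=i\nabla(\nu)\bigl(\Omega/(r+t)\bigr)$, where $\nu=\delta_r+\delta_t$. At points of the curve,
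\[
\nu\log(r+t)=m,\qquad\nu\log u=-\frac{2m(2-m)}{1-m},\qquad\nu\log w=-1-4m .
\]
Apart from the finitely many $m$ with $B\Delta=0$, this says that
\[
L_\phi=\frac{-iL}{(1-m)(r+t)},\qquad(r+t)^2=1+2m .
\]
Admissibility follows from Theorem \ref{thm:main}. By Proposition \ref{prop:arch}(b), the continuous function $\pi S_\infty(L)/((1-m)\sqrt{1+2m})$ is rational for all but finitely many $m$. Hence it is constant.

At $m=\frac12$ we have $u=\frac1{128}=-4w$ and $L=(6k+1)/4$, and the double series converges absolutely. Summing over $n$ first, as in \cite[Proposition 2.1]{rs}, gives
\[
S_\infty(L)=\frac14\sum_{k=0}^\infty\frac{6k+1}{(-512)^k}\binom{2k}{k}^3=\frac{\sqrt2}{2\pi}
\]
by a classical formula; see \cite{vh}. So the constant is $1$.
\end{proof}

\begin{remark}
Every rational $m$ in this range gives a rational series for $1/\pi$. For $m=\frac15$ the weight does not involve $k$, and we have $u=\frac1{35}$ and $w=-\frac1{3920}$. This is \eqref{eq:nonCM}, a series of exactly Sun's form. Both curves have $j$-invariant $256(1-m^2)^3/m^4=2^{17}3^3/5^2$. This is not an algebraic integer, so there is no complex multiplication. Here $B=\frac{27}{980}$ and $\Delta=\frac9{25}$, and Theorem \ref{thm:main} gives
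\[
S_{pN}(9n+2)\equiv\leg{-35}p\,S_N(9n+2)\pmod{(pN)^2\ZZ_p}
\]
for all primes $p>7$ and all $N\ge1$.
\end{remark}

\end{document}
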